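\documentclass[aps,twocolumn]{revtex4-2}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\aver}[1]{\left\langle #1 \right\rangle}
\newcommand{\ft}{\widetilde{f}}
\newcommand{\gt}{\widetilde{g}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pv}{\mathrm{p.v.}\!}

\begin{document}

\title{Exact solution of the Riemann problem for wave-mean field interaction in an arbitrary soliton gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Riemann problem for the kinetic equation of the Korteweg-de Vries soliton gas is solved for arbitrary states with bounded spectrum, at any density and with soliton condensates of any genus. The solution is always one continuous fan in which a cut sweeps monotonically through the spectrum. It describes stochastic dispersive shock waves and the trapping of a dense gas by a rarefaction wave, both left open in the two-fluid theory of Congy, El and Hoefer. The proof rests on a sharp inequality: no gas can reduce the velocity difference of two solitons below its free value. The polychromatic two-fluid equations are also shown to be integrable for every genus and any number of components.
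\end{abstract}

\maketitle

Random nonlinear waves in shallow water, optical fibers and cold atomic gases are often governed by nearly integrable equations \cite{suret,doyon}. In this regime of integrable turbulence \cite{zakharov09}, one can hope to compute exactly how the waves and a large-scale mean flow act on each other, a question that usually requires closure assumptions \cite{buhler}.

The natural tool is the kinetic equation for a soliton gas (SG) \cite{zakharov71,el03}. For the Korteweg-de Vries (KdV) equation, its Riemann problem has been solved for delta-function (polychromatic) spectra \cite{elkam,carr} and for certain pairs of critically dense gases, or soliton condensates \cite{cert}. Congy, El and Hoefer \cite{ceh} coupled the two in a two-fluid model, with a genus $N$ condensate as the mean field and $M$ soliton components as the waves. They proved integrability for $N=0$, $M=2$ and found the corresponding stochastic rarefaction wave. That solution becomes singular where solitons are trapped and is continued past the singularity by an assumption. The stochastic dispersive shock wave (DSW) was posed as an open problem.

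A related problem is the partitioning protocol of generalized hydrodynamics. Its standard solution joins the left and right occupation functions at a self-consistent point of the spectrum \cite{cdy,bertini}. This presupposes a monotone effective velocity, which was shown in \cite{dyc} under a sign condition that the KdV kernel violates. H\"ubner and Doyon \cite{hd} proved existence and uniqueness under a smallness condition which, for KdV, restricts the density and excludes condensates.

In this Letter, we prove that for KdV this construction works for \emph{every} pair of states, and that the joining point obeys sharp universal estimates. This solves the trapping and stochastic DSW problems. We also prove integrability for all $N$ and $M$. The results concern the kinetic equation, which we take as given.

For $u_t+6uu_x+u_{xxx}=0$, let $f(\eta)$ be the density of states (DOS) of solitons with amplitude $2\eta^2$, let $s(\eta)$ be their effective velocity, and let $g=sf$. Put
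\begin{equation}
\begin{gathered}
\cG\rho(\eta)=\int_0^\infty\ln\left|\frac{\eta+\mu}{\eta-\mu}\right|\rho(\mu)\,d\mu,\\
h=\eta-\cG f,\qquad k=4\eta^3-\cG g .
\end{gathered}
\end{equation}
The kinetic equation and the equation of state are
\begin{equation}\label{kin}
f_t+g_x=0,\qquad k=sh,
\end{equation}
and $\aver{u}=4\int\eta f\,d\eta$. A uniform gas is specified by the nonlinear dispersion relations \cite{el03,kt}
\begin{equation}\label{ndr}
f=nh,\qquad g=nk,
\end{equation}
where the occupation function $n=1/\sigma$ is the reciprocal of the spectral scaling function.

We call any measurable $n:[0,\Lambda]\to[0,\infty]$ a \emph{state}, and set $n=0$ for $\eta>\Lambda$. The set $n=\infty$ is the condensate. For unbounded $n$, the triple $f,g,s$ is the limit of that for $\min(n,\ell)$ as $\ell\to\infty$. The Appendix shows that this limit exists, with $f$ in general a measure. A state is \emph{composite} if $n=\infty$ on a finite union $\Gamma_N$ of intervals, possibly empty, and $n$ is integrable elsewhere. Its DOS is then a function and has the two-fluid form of \cite{ceh}, with non-condensate part $\ft=nh$, $\gt=nk$ off $\Gamma_N$.

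Our first result concerns a uniform gas. Let
\begin{equation}\label{gp}
v_{\rm GP}(\eta)=2(\Lambda^2+\eta^2)-\frac{4\eta^2(1-m)K(m)}{E(m)-(1-m)K(m)},
\end{equation}
where $m=\eta^2/\Lambda^2$ and $K,E$ are the complete elliptic integrals. This is the modulation speed in the Gurevich-Pitaevskii DSW of height $\Lambda^2$ \cite{gp}.

\textit{Theorem 1.} In every state $s$ is continuous, and for $0\le\mu<\eta\le\Lambda$
\begin{gather}
s(\eta)-s(\mu)\ge4(\eta^2-\mu^2),\label{gap}\\
v_{\rm GP}(\eta)\le s(\eta)\le6\eta^2 .\label{bounds}
\end{gather}

All three bounds are attained: \eqref{gap} by free solitons, and \eqref{bounds} by the condensates on $[\eta,\Lambda]$ and $[0,\eta]$. Collisions may reverse the motion of a soliton, but they never reduce the relative velocity of two solitons.

Now take a state $n_L$ for $x<0$ and a state $n_R$ for $x>0$ at $t=0$. For a \emph{cut} $\beta\in[0,\Lambda]$ define
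\begin{equation}\label{cut}
n_\beta(\eta)=\begin{cases}n_R(\eta),&\eta<\beta,\\ n_L(\eta),&\eta>\beta,\end{cases}
\qquad \gamma(\beta)=s_\beta(\beta).
\end{equation}
Here $f_\beta,g_\beta,s_\beta$ belong to $n_\beta$, so they are found from linear equations. Our main result is the following.

\textit{Theorem 2.} For any states $n_L,n_R$, the function $\gamma$ is continuous and, for $0\le\beta<\beta'\le\Lambda$,
\begin{equation}\label{gnl}
\gamma(\beta')-\gamma(\beta)\ge4(\beta'^2-\beta^2).
\end{equation}
Define $\beta(x,t)$ by
\begin{equation}\label{fan}
\gamma(\beta)=x/t,
\end{equation}
with $\beta=0$ for $x/t\le\gamma(0)$ and $\beta=\Lambda$ for $x/t\ge\gamma(\Lambda)$. Then $f_{\beta(x,t)}$ is a weak solution of the Riemann problem for \eqref{kin}, and it is weakly continuous in $(x,t)$ for $t>0$. If $n_L,n_R$ are composite, it is the only self-similar solution whose DOS is a function supported in $[0,\Lambda]$ with $f,h\ge0$ and $s$ bounded, and which equals the initial states for large $|x|/t$.

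The two theorems give, for all data,
\begin{equation}\label{univ}
0\le\partial_x\beta^2\le\frac1{4t},\qquad v_{\rm GP}(\beta)\le\gamma(\beta)\le6\beta^2 .
\end{equation}
Thus the cut speed in every fan lies between those of the classical DSW and the classical rarefaction wave. Inequality \eqref{gnl} is a quantitative form of genuine nonlinearity, which was known for pure finite-genus condensates, i.e., for the Whitham equations \cite{levermore}. There are no contact shocks. A spectral band $[a,b]$ is crossed in a layer of width at least $4(b^2-a^2)t$, which the delta-function idealization shrinks to a jump.

We first apply Theorem 2 to a step up in the mean field. Let $\Lambda\ge1$, let $n_R$ be the pure condensate on $[0,1]$, i.e., $u=1$, and let $n_L$ be any integrable function. For $\beta\le1$, the state $n_\beta$ consists of the condensate $[0,\beta]$ and the part of the left gas above $\beta$. With $\hat\eta=\sqrt{\eta^2-\beta^2}$, the gas obeys
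\begin{equation}\label{rw}
h(\eta)+\int_\beta^\Lambda\ln\left|\frac{\hat\eta+\hat\mu}{\hat\eta-\hat\mu}\right|n_L(\mu)h(\mu)\,d\mu=\hat\eta,
\end{equation}
and $k$ obeys the same equation with right side $(4\eta^2+2\beta^2)\hat\eta$. The cut speed satisfies (see End Matter)
\begin{equation}\label{edge}
\gamma\left[1-\int_\beta^\Lambda\frac{2\ft}{\hat\mu}\,d\mu\right]=6\beta^2-\int_\beta^\Lambda\frac{2\gt}{\hat\mu}\,d\mu ,
\end{equation}
which is the dressed speed of \cite[Eq.~(13)]{ceh}.

By \eqref{gnl} and \eqref{univ}, this speed stays finite and strictly increasing as $\beta$ passes through the spectrum of the gas. The singularity found in \cite{ceh} therefore disappears for every such gas, as anticipated there. Solitons with $\eta<1$ are trapped: they join the condensate exactly on the ray $x/t=\gamma(\eta)$. Solitons with $\eta>1$ emerge on the unit background with $n$ unchanged. This is the exact counterpart of the continuation assumed in \cite{ceh}. The bound $\gamma\le6\beta^2$ shows that the condensate backflow observed there can never change sign.

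For a step down, let $n_L=\infty$ on $[0,1]$, with any integrable gas above $1$, and let $n_R$ be any integrable function. For $0<\beta<1$, the state $n_\beta$ is a genus one condensate on $[\beta,1]$, with the right gas below it and the left gas above it. This is the stochastic DSW, and it fills the region $\gamma(0)<x/t<\gamma(1)$. Its harmonic edge has speed
\begin{equation}\label{harm}
\gamma(0)=-\frac{6+\int_1^\Lambda2\mu^{-2}\sqrt{\mu^2-1}\;\gt_L\,d\mu}{1-\int_1^\Lambda2\mu^{-2}\sqrt{\mu^2-1}\;\ft_L\,d\mu}\le-6,
\end{equation}
which does not depend on the gas ahead. Its soliton edge moves as a tracer soliton with $\eta=1$ in the condensate-free gas that has $n=n_R$ below $1$ and $n=n_L$ above $1$. A soliton of the right gas with $\eta<1$ is overtaken and joins the condensate on the ray $x/t=\gamma(\eta)$.

In both problems the mean is monotone for $0\le\beta\le1$, because $\aver{u}$ increases with $n$ (see Appendix). It rises across the stochastic rarefaction wave and falls across the stochastic DSW.

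Finally, we turn to the polychromatic ansatz $\ft=\sum_{j=1}^Mw_j\delta(\eta-\xi_j)$. This idealization is not a state in the above sense and needs its own argument. On a genus $N$ condensate with edges $\beta_i$, it gives $2N+1+M$ equations for the $\beta_i$ and $w_j$, written out in the End Matter.

\textit{Theorem 3.} For all $N$ and $M$, at the nondegenerate points specified in the End Matter, this system has Riemann invariants $\beta_i,q_j$, and the $q_j$ fields are linearly degenerate. The system is semi-Hamiltonian, hence integrable by the generalized hodograph transform \cite{tsarev}.

This contains the case $N=0$, $M=2$ of \cite{ceh}. The case without a condensate was treated in \cite{ekpz}.

In conclusion, any step between two KdV soliton gases with bounded spectra resolves into the single fan \eqref{fan}. Rarefaction waves, DSWs, trapping and filtering are all instances of the motion of one spectral cut, whose speed is fixed by a linear problem and bounded by the two classical step solutions. The proofs use mainly the maximum principle and the shape of one nodal line. It is natural to try them on other systems with real Lax spectrum, such as the defocusing nonlinear Schr\"odinger equation, but we have not done so here.

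\section*{End Matter}

{\bf Two-fluid form of the fan:} We recall the objects used in \cite{cert,ceh}. Let $\Gamma_N=[0,\beta_1]\cup[\beta_2,\beta_3]\cup\dots\cup[\beta_{2N},\beta_{2N+1}]$, where the first band may be absent. The functions $f^{(N)}$, $g^{(N)}$ and $p^{(N)}(\cdot,\mu)\ge0$ are supported on $\Gamma_N$. Their potentials $\cG$ on $\Gamma_N$ equal $\eta$, $4\eta^3$ and $\ln|(\eta+\mu)/(\eta-\mu)|$, respectively. The Appendix shows that a composite state satisfies
\begin{equation}\label{two}
f=f^{(N)}+\ft-\int p^{(N)}(\cdot,\mu)\ft(\mu)\,d\mu,
\end{equation}
and likewise for $g$. Put $h_N=\eta-\cG f^{(N)}$, $k_N=4\eta^3-\cG g^{(N)}$ and
\begin{equation}
\cG_N(\eta,\mu)=\ln\left|\frac{\eta+\mu}{\eta-\mu}\right|-[\cG p^{(N)}(\cdot,\mu)](\eta).
\end{equation}
Applying $\cG$ to \eqref{two} gives
\begin{equation}\label{fred}
h(\eta)+\int_{[0,\Lambda]\setminus\Gamma_N}\cG_N(\eta,\mu)n(\mu)h(\mu)\,d\mu=h_N(\eta),
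\end{equation}
and the same for $k$ with $k_N$. For $\Gamma_N=[\beta,1]$, these linear equations determine the stochastic DSW, with $\gamma(\beta)$ the limit of $k/h$ as $\eta\uparrow\beta$.

For $\Gamma_0=[0,\beta]$, the explicit kernels of \cite{ceh} turn \eqref{fred} into \eqref{rw}. They also give, for $\eta<\beta$,
\begin{equation}\label{in}
\begin{split}
\frac{f}{f^{(0)}}&=1-\int_\beta^\Lambda\frac{2\hat\mu\,\ft(\mu)}{\mu^2-\eta^2}\,d\mu,\\
\frac{g}{f^{(0)}}&=12\eta^2-6\beta^2-\int_\beta^\Lambda\frac{2\hat\mu\,\gt(\mu)}{\mu^2-\eta^2}\,d\mu .
\end{split}
\end{equation}
Since $f\ge0$, monotone convergence gives $\int2\ft/\hat\mu\,d\mu\le1$. As $g=sf$ with $s$ continuous, we may let $\eta\uparrow\beta$ and obtain \eqref{edge}. Taking $\beta=1$ and $\eta\to0$ gives the equality in \eqref{harm}. Its denominator is positive, since the first line of \eqref{in} is nonnegative and, unless $\ft=0$, strictly decreasing in $\eta$. The inequality in \eqref{harm} follows from the comparison principle in the Appendix.

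\

{\bf Polychromatic gas:} Let $0<\beta_1<\dots<\beta_{2N+1}$, and let the fixed numbers $\xi_j\notin\Gamma_N$ be distinct. The system of \cite{ceh} is
\begin{equation}\label{poly}
w_{j,t}+(c_jw_j)_x=0,\qquad\beta_{i,t}+\gamma_i\beta_{i,x}=0,
\end{equation}
where
\begin{gather}
c_j=\frac{k_N(\xi_j)}{h_N(\xi_j)}+\sum_{l\ne j}\frac{\cG_N(\xi_j,\xi_l)}{h_N(\xi_j)}w_l(c_j-c_l),\\
\gamma_i=\frac{v_i-\sum_la_i(\xi_l)c_lw_l}{X_i},\quad X_i=1-\sum_la_i(\xi_l)w_l .\nonumber
\end{gather}
The Whitham speeds $v_i$ and the functions $a_i$ satisfy $\partial_{\beta_i}g^{(N)}=v_i\partial_{\beta_i}f^{(N)}$ and $\partial_{\beta_i}p^{(N)}=a_i(\mu)\partial_{\beta_i}f^{(N)}$ \cite[Eqs.~(S26), (S27)]{ceh}.

Let $A_i=-\partial_{\beta_i}h_N$ and $R_j=-[\cG p^{(N)}(\cdot,\xi_j)](\xi_j)$. Applying $\cG$ to the last two relations gives the Hadamard-Rauch formulas
\begin{equation}\label{rauch}
\begin{gathered}
\partial_{\beta_i}k_N=-v_iA_i,\quad\partial_{\beta_i}\cG_N(\eta,\mu)=-A_i(\eta)a_i(\mu),\\
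\partial_{\beta_i}R_j=-A_i(\xi_j)a_i(\xi_j).
\end{gathered}
\end{equation}
Define
\begin{equation}
q_j=\frac1{w_j}\Big[h_N(\xi_j)-\sum_{l\ne j}\cG_N(\xi_j,\xi_l)w_l\Big]-R_j ,
\end{equation}
and let $H$ be the matrix with $H_{jj}=q_j+R_j$ and $H_{jl}=\cG_N(\xi_j,\xi_l)$ for $l\ne j$. For $N=0$ these are the $q_j$ and the matrix used in \cite{ceh}. A point is \emph{nondegenerate} if all $w_j$, all $X_i$ and $\det H$ are nonzero and the speeds $\gamma_i,c_j$ are distinct. This holds for small $w_j>0$, since the speeds then approach values of $s$ in the pure condensate, which are distinct by \eqref{gap}.

In vector notation, $Hw=h_N(\xi)$ and $H(cw)=k_N(\xi)$. Take $r=(\beta,q)$ as coordinates, and write $V_a$ for the speed $\gamma_i$ or $c_j$ attached to $r_a$. Differentiating with \eqref{rauch} gives
\begin{equation}
\begin{aligned}
H\partial_{\beta_i}w&=-X_iA_i(\xi),&H\partial_{\beta_i}(cw)&=-\gamma_iX_iA_i(\xi),\\
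H\partial_{q_j}w&=-w_je_j,&H\partial_{q_j}(cw)&=-c_jw_je_j,
\end{aligned}
\end{equation}
where $e_j$ is the $j$th unit vector. Hence $\partial_a(cw)=V_a\partial_aw$ for every $a$. The vectors $\partial_{q_j}w$ are independent, so \eqref{poly} is equivalent to $r_{a,t}+V_ar_{a,x}=0$. The $j$th component of $\partial_{q_j}(cw)=c_j\partial_{q_j}w$ gives $\partial_{q_j}c_j=0$, which is linear degeneracy.

Next we use S\'evennec's principle that a diagonal system with enough conservation laws is semi-Hamiltonian \cite{sevennec}. Put
\begin{equation}
h=h_N-\sum_l\cG_N(\cdot,\xi_l)w_l,\quad k=k_N-\sum_l\cG_N(\cdot,\xi_l)c_lw_l .
\end{equation}
By the above and \eqref{rauch}, $\partial_ak=V_a\partial_ah$ for all $\eta\notin\Gamma_N$ other than the $\xi_l$. The functions $\partial_ah$ of $\eta$ are linearly independent. Indeed, $h_N$ vanishes exactly like a square root at each edge, so $\partial_{\beta_i}h$ is the only one that is unbounded at $\beta_i$. The coefficients of the logarithmic singularities of $\partial_{q_j}h$ at the $\xi_l$ form the independent vectors $\partial_{q_j}w$.

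Cross differentiation gives, for $a\neq b$,
\begin{equation}
\partial_a\partial_bh=\Phi_{ab}\partial_ah+\Phi_{ba}\partial_bh,\quad\Phi_{ab}=\frac{\partial_bV_a}{V_b-V_a}.
\end{equation}
For distinct $a,b,c$, the coefficient of $\partial_ah$ in $\partial_c\partial_a\partial_bh$ is therefore $\partial_c\Phi_{ab}+\Phi_{ab}\Phi_{ac}$. Symmetry in $b,c$ yields $\partial_c\Phi_{ab}=\partial_b\Phi_{ac}$, which is the semi-Hamiltonian condition. By Tsarev's theorem \cite{tsarev}, every smooth solution with all $r_{a,x}\ne0$ is then given locally by $x-V_at=Z_a(r)$, where $\partial_bZ_a=\Phi_{ab}(Z_b-Z_a)$. This proves Theorem 3.

\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Appendix for: Exact solution of the Riemann problem for wave-mean field interaction in an arbitrary soliton gas}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

The kernel $\ln|(z+\mu)/(z-\mu)|$ is the Green function of the half-plane $\re z>0$. We extend $h$ and $k$ there by
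\begin{equation}
h=\re z-\cG f,\qquad k=4\re z^3-\cG g .
\end{equation}
Potential theory was first applied to \eqref{ndr} in \cite{kt}. We use the standard fact that the energy $\int\cG\rho\,d\rho$ of a nonzero signed measure of finite energy is positive \cite{landkof}.

\section{Soliton gas states}

\subsection{Bounded occupation function}

Let $n$ be bounded. The operator $\sqrt n\,\cG\sqrt n$ is nonnegative on $L^2(0,\Lambda)$. Hence, for continuous $\varphi$, the equation $U+\cG(nU)=\varphi$ has a unique solution, and it is continuous. The choices $\varphi=\re z$ and $\varphi=4\re z^3$ give $h$ and $k$, which are locally H\"older continuous with any exponent $\alpha<1$. Every linear combination $W$ of $h$ and $k$ is even in $\operatorname{Im}z$, vanishes on the imaginary axis, and satisfies
\begin{equation}\label{robin}
\Delta W=2\pi W\,n(\eta)\,d\eta ,
\end{equation}
where the right side is a measure on the positive real axis.

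Let $\rho\in L^p$ for some $p>1$, with $\rho=O(\mu^{-3})$ at infinity. Write $\cG_n\rho$ for the solution $U$ with $\varphi=\cG\rho$. Then
\begin{equation}\label{pos}
\rho\ge0\quad\Longrightarrow\quad0\le\cG_n\rho\le\cG\rho .
\end{equation}
Indeed, $U=\cG(\rho-nU)$ vanishes on the imaginary axis and at infinity, and it is superharmonic on $\{U<0\}$. That set is therefore empty, and the upper bound follows from $nU\ge0$. If $U$ and $U'$ have the same $\varphi$ and belong to $n$ and $n'$, subtraction gives
\begin{equation}\label{res}
U-U'=\cG_{n'}\big((n'-n)U\big).
\end{equation}

The pure condensate on $[0,\Lambda]$ has \cite{cert,ceh}
\begin{equation}
f^0=\frac{\eta}{\pi\sqrt{\Lambda^2-\eta^2}},\quad g^0=(12\eta^2-6\Lambda^2)f^0,\quad h^0=\re\omega,\quad k^0=\re(4\omega^3+6\Lambda^2\omega),
\end{equation}
where $\omega=\sqrt{z^2-\Lambda^2}$. Since $nh^0=nk^0=0$ on the real axis,
\begin{equation}
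h=h^0+\cG_nf^0,\qquad k=k^0+\cG_ng^0 .
\end{equation}
By \eqref{pos} this implies
\begin{equation}\label{apriori}
h^0\le h\le\re z,\qquad|k|\le6\Lambda^2h\ \text{ on }[0,\Lambda],\qquad|k|\le(12|\omega|^2+6\Lambda^2)h\ \text{ everywhere}.
\end{equation}
In particular $f\ge0$. Letting $\eta\to0$ in $\cG f/\eta\le1$, Fatou's lemma gives
\begin{equation}\label{mass}
\int 2f(\mu)\,d\mu/\mu\le1 .
\end{equation}

We also have $h>0$ on $(0,\Lambda]$. If $h(\eta_0)=0$, then $f=O(|\mu-\eta_0|^\alpha)$. Differentiating the potential gives $\partial_yh(\eta_0+iy)=O(y^\alpha)$, so $h(\eta_0+iy)=O(y^{1+\alpha})$. This contradicts $h\ge h^0\ge cy$. Thus $s=k/h$ is defined throughout $\re z>0$.

By \eqref{res} and \eqref{apriori}, both $h$ and $k+6\Lambda^2h$ decrease when $n$ increases. Since $h=\eta-\aver{u}/(2\eta)+O(\eta^{-3})$ at infinity, the mean $\aver u$ increases with $n$.

\subsection{Uniform continuity}\label{sec:cont}

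We show that $s$ has a modulus of continuity independent of $n$. The argument is a boundary Harnack estimate of the kind used for slit domains \cite{benedicks}. We work in the variable $\zeta=z^2=\lambda+iy$, where $h$ and $k$ are continuous in the plane, even in $y$, and zero on the negative axis.

First, $h$ increases with $y>0$. We have $h=\re P$, where $P$ is analytic for $y>0$ and
\begin{equation}
2\frac{dP}{d\zeta}=\frac1z\left(1-\int\frac{2f}{\mu}\,d\mu\right)+\int\frac{2f}{\mu}\,\frac{d\mu}{z-\mu^2/z}.
\end{equation}
By \eqref{mass}, both terms have nonpositive imaginary part, so $\partial_yh=-\operatorname{Im}(dP/d\zeta)\ge0$.

Fix $\lambda_0\in[0,\Lambda^2]$. Let $Q(r)$ be the square $|\lambda-\lambda_0|<r$, $|y|<r$, and put $\zeta_r=\lambda_0+ir$. We claim that if a linear combination $W$ of $h$ and $k$ is nonnegative in $Q(4r)$, then
\begin{equation}\label{bhp}
W\ge c\,\frac{W(\zeta_r)}{h(\zeta_r)}\,h\quad\text{in }Q(r),
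\end{equation}
with an absolute constant $c>0$.

We may assume $W(\zeta_r)>0$, and rescale so that $W(\zeta_r)=h(\zeta_r)=1$. For $|\lambda_1-\lambda_0|<r$, consider the rectangle $|\lambda-\lambda_1|<2r$, $|y|<r$. Harnack's inequality gives $W\ge c_1$ on its horizontal sides. Harnack's inequality and monotonicity in $y$ give $h\le C_1$ on its whole boundary. Both constants are absolute. Put
\begin{equation}
B=\frac{4C_1}{3c_1}\,W-h+C_1\frac{(\lambda-\lambda_1)^2-y^2}{3r^2}.
\end{equation}
Then $B\ge0$ on the boundary of the rectangle and on the negative axis. The last term is harmonic and is nonnegative for $y=0$. By \eqref{robin}, $B$ is therefore superharmonic on $\{B<0\}$, so $B\ge0$ in the rectangle. On $\lambda=\lambda_1$ the last term is nonpositive, which proves \eqref{bhp}.

Let $s_-$ and $s_+$ be the infimum and supremum of $s$ on $Q(4r)$ with the negative axis removed. One of $k-s_-h$ and $s_+h-k$ is at least $(s_+-s_-)h/2$ at $\zeta_r$. Applying \eqref{bhp} to it shows that the oscillation of $s$ on $Q(r)$ is at most $(1-c/2)(s_+-s_-)$. By \eqref{apriori}, $|s|\le42\Lambda^2$ on $Q(\Lambda^2)$. Iteration shows that $s$ has a limit at $\lambda_0=0$ and that, with absolute constants $C,\kappa>0$,
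\begin{equation}\label{holder}
|s(\zeta)-s(\lambda_0)|\le C\Lambda^2\big(|\zeta-\lambda_0|/\Lambda^2\big)^\kappa,\qquad\zeta\in Q(\Lambda^2)\setminus(-\infty,0).
\end{equation}

We deduce a stability property. Suppose that $n$ and $n'$ agree outside a closed interval $S\subset[0,\Lambda]$. The functions $|h-h'|$ and $|k-k'|$ are subharmonic off $S$, vanish on the imaginary axis and at infinity, and are bounded on $S$ by \eqref{apriori}. They are therefore bounded by a multiple of the harmonic measure of $S$. As $|S|\to0$, this tends to zero uniformly on compact sets of nonreal $z$, where $h\ge h^0>0$. Together with \eqref{holder}, this gives $\sup_{[0,\Lambda]}|s-s'|\to0$.

Positive measures on $(0,\Lambda]$ obeying \eqref{mass} form a weakly compact set, and they are determined by their potentials at nonreal points. Hence also $f-f'\to0$ and $g-g'\to0$ weakly. All these limits are uniform in $n$ and $n'$.

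\subsection{Soliton condensates}\label{sec:cond}

For an arbitrary state let $n_\ell=\min(n,\ell)$. The functions $h_\ell$ and $k_\ell+6\Lambda^2h_\ell$ decrease in $\ell$ and are locally bounded, so they converge. Hence $s_\ell$ converges at nonreal points. By \eqref{holder}, it converges uniformly on $[0,\Lambda]$ to a continuous $s$. Also $f_\ell\to f$ and $g_\ell\to g=sf$ weakly. The potentials converge in $L^1_{\rm loc}$ on the real axis, so $h\ge0$ and $k=sh$ almost everywhere. The stability property of Sec.~\ref{sec:cont} passes to the limit.

Now let $n$ be composite. Off $\Gamma_N$, dominated convergence gives $f_\ell\to\ft=nh$ and $g_\ell\to\gt=nk$ in $L^1$. On $\Gamma_N$ we have $\int h_\ell=\ell^{-1}\int f_\ell\to0$, so $h=k=0$ almost everywhere there.

The difference of the two sides of \eqref{two} is thus a measure on $\Gamma_N$ of finite energy whose potential vanishes almost everywhere on $\Gamma_N$. Potentials are finely continuous, and a subset of full measure in an interval is non-thin at every point of that interval \cite{landkof}. So the potential vanishes on all of $\Gamma_N$, the energy is zero, and \eqref{two} holds. The argument for $g$ is the same.

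\section{Effective velocity}

We prove Theorem 1. By Sec.~\ref{sec:cond}, it suffices to prove \eqref{gap}, and the comparison principle below, for bounded $n$. For real $\chi$ put
\begin{equation}
W=k-\chi h=(s-\chi)h,\qquad J=g-\chi f=nW .
\end{equation}

\subsection{Monotonicity}

For pure condensates, level curves were used in \cite[Remark 3.1]{cert} to locate the zero of $s$. We use a similar idea. Suppose $s(a)>s(b)$ with $0<a<b$, and choose $\chi$ so that $W(a)>0>W(b)$.

By \eqref{robin}, $W$ is subharmonic on $\{W>0\}$ and superharmonic on $\{W<0\}$. So every component of either set is unbounded. For large $R$, we can thus join $a$ to the circle $|z|=R$ within $\{W>0\}$, and join $b$ to it within $\{W<0\}$. Stopping at the circle and reflecting in the real axis, we may take both paths in the closed upper quarter disk.

On $z=Re^{i\theta}$,
\begin{equation}
W/\re z=4R^2(4\cos^2\theta-3)-\chi+O(R^{-2}),
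\end{equation}
and the $\theta$ derivative of the remainder is also $O(R^{-2})$. So $W$ changes sign exactly once for $0\le\theta<\pi/2$, from positive to negative. Along the boundary of the quarter disk we therefore meet, in order, $a$, $b$, the end of the path from $a$, and the end of the path from $b$. The two paths must intersect, which is impossible. Hence $s$ is nondecreasing.

\subsection{Sharp inequality}

Fix $\eta_0>0$ and take $\chi=s(\eta_0)$. By monotonicity $(\mu-\eta_0)J(\mu)\ge0$, so
\begin{equation}
I(\mu)=\int_{\eta_0}^\mu J\,d\mu'\ge0\quad\text{for all }\mu>0 .
\end{equation}
Take $\alpha\in(1/2,1)$. Since $W(\eta_0)=0$, we have $J=O(|\mu-\eta_0|^\alpha)$ and $I=O(|\mu-\eta_0|^{1+\alpha})$. Put
\begin{equation}
T=\frac{I}{\mu^2-\eta_0^2},\qquad\widehat W=\frac{W}{\mu^2-\eta_0^2},\qquad\rho=\frac{2\mu I}{(\mu^2-\eta_0^2)^2}\ge0 .
\end{equation}
Then $T'=n\widehat W-\rho$, both terms are in $L^2$, and $\rho=O(\mu^{-3})$ at infinity. For $F=I$ or $F=T$, integration by parts gives
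\begin{equation}\label{parts}
\cG F'(\eta)=-2\eta\;\pv\int_0^\infty\frac{F(\mu)}{\eta^2-\mu^2}\,d\mu .
\end{equation}
With $F=I$ this yields
\begin{equation}
\frac{W(\eta)}{\eta}=4\eta^2-\chi+2\,\pv\int_0^\infty\frac{I(\mu)}{\eta^2-\mu^2}\,d\mu .
\end{equation}
Subtract the same identity at $\eta_0$, where the left side vanishes, and divide by $\eta^2-\eta_0^2$:
\begin{equation}
\frac{\widehat W(\eta)}{\eta}=4+2\,\pv\int_0^\infty\frac{T(\mu)}{\eta^2-\mu^2}\,d\mu .
\end{equation}
By \eqref{parts} with $F=T$, this says $\widehat W+\cG(n\widehat W)=4\eta+\cG\rho$. Hence
\begin{equation}
\frac{s(\eta)-s(\eta_0)}{\eta^2-\eta_0^2}\,h(\eta)=\widehat W(\eta)=4h(\eta)+\cG_n\rho(\eta)\ge4h(\eta),
\end{equation}
by \eqref{pos}. This proves \eqref{gap}, the case $\mu=0$ following by continuity.

\subsection{Comparison principle}

Suppose $n'\ge n$ below $\eta_0$ and $n'\le n$ above $\eta_0$. With $\chi=s(\eta_0)$ we have $(n'-n)W\le0$. Let $W'=k'-\chi h'$ belong to $n'$. By \eqref{res} and \eqref{pos}, $W'(\eta_0)\ge W(\eta_0)=0$, that is, $s'(\eta_0)\ge s(\eta_0)$. Truncation preserves the hypotheses, so this holds for all states.

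Consequently $s(\eta_0)$ is largest for the pure condensate on $[0,\eta_0]$ and smallest for the pure condensate on $[\eta_0,\Lambda]$. At an edge of a pure condensate, $s=g^{(N)}/f^{(N)}$ equals the Whitham speed of that edge \cite[Theorem 3.2]{cert}. The two speeds here are $6\eta_0^2$ and $v_{\rm GP}(\eta_0)$, which proves \eqref{bounds}.

\section{Riemann problem}

\subsection{Construction of the fan}

By Sec.~\ref{sec:cont}, $\gamma$ is continuous and $f_\beta,g_\beta$ are weakly continuous in $\beta$. Assume first that $n_L,n_R\le n_*<\infty$.

Let $0<\beta<\beta'\le\Lambda$, $\chi=\gamma(\beta)$ and $\chi'=\gamma(\beta')$. Put $W=k_\beta-\chi h_\beta$ and $J=n_\beta W$, and define $W',J'$ in the same way from $\beta'$. By Theorem 1, $W$ has the sign of $\eta-\beta$ and $W'$ has the sign of $\eta-\beta'$. In particular
\begin{equation}
W=4\eta^3-\chi\eta-\cG(n_LW^+-n_RW^-),
\end{equation}
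where $W^\pm$ are the positive and negative parts. This is the KdV form of the fixed point equation of \cite{hd}.

Define a state $\bar n$ by $\bar n=n_\beta$ outside $(\beta,\beta')$, and
\begin{equation}
\bar n=\frac{n_LW-n_RW'}{W-W'}\quad\text{on }(\beta,\beta').
\end{equation}
There $W>0>W'$, so $0\le\bar n\le n_*$. Everywhere $J-J'=\bar n(W-W')$. Subtracting the equations for $W$ and $W'$ therefore gives
\begin{equation}\label{secant}
W-W'=(\chi'-\chi)\bar h,\qquad J-J'=(\chi'-\chi)\bar n\bar h,
\end{equation}
where $\bar h$ belongs to $\bar n$. Evaluating the first identity at $\beta'$ and using \eqref{gap}, we obtain
\begin{equation}\label{ratio}
\gamma(\beta')-\gamma(\beta)=\big[s_\beta(\beta')-s_\beta(\beta)\big]\frac{h_\beta(\beta')}{\bar h(\beta')}\ge4(\beta'^2-\beta^2)\frac{h_\beta(\beta')}{\bar h(\beta')}.
\end{equation}

By \eqref{res} and \eqref{pos}, $|\bar h-h_\beta|\le n_*\Lambda\,\cG\mathbf 1_{(\beta,\beta')}$, which tends to zero uniformly with $\beta'-\beta$. Moreover, $\bar h$ is bounded below by the positive function $h$ of the constant state $n_*$. So the ratio in \eqref{ratio} tends to $1$, uniformly on compact subsets of $(0,\Lambda]$. Summing \eqref{ratio} over finer and finer partitions proves \eqref{gnl}, the case $\beta=0$ following by continuity.

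Thus \eqref{fan} defines a continuous function $\beta(\chi)$ of $\chi=x/t$. As the interval $(\beta,\beta')$ shrinks to a point, $\bar n\bar h$ tends in $L^2$ to the DOS with the cut at that point. So \eqref{secant} gives $\partial_\chi J=-f$ inside the fan. Outside the fan the same holds trivially for $J=g-\chi f$. By continuity,
\begin{equation}\label{weak}
J(\chi')-J(\chi)=-\int_\chi^{\chi'}f_{\beta(\tau)}\,d\tau\quad\text{for all }\chi,\chi' .
\end{equation}
This is the weak form of $f_t+g_x=0$, because the function $-tJ(x/t)$ then has $x$ derivative $f$ and $t$ derivative $-g$. The initial data are attained because the fan has finite speeds.

For arbitrary $n_L,n_R$, truncate both at level $\ell$. Truncation commutes with \eqref{cut}, so $\gamma_\ell\to\gamma$ pointwise by Sec.~\ref{sec:cond}. Hence \eqref{gnl} holds, and the inverse functions $\beta_\ell(\chi)$ converge to $\beta(\chi)$. The continuity of $f$ and $g$ in $\beta$ is uniform in $\ell$, and the masses are bounded by \eqref{mass}. So \eqref{weak} passes to the limit. The equation of state holds by Sec.~\ref{sec:cond}.

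\subsection{Uniqueness}

If $n_L,n_R$ are composite, so is every $n_\beta$, and the solution just constructed is in the class stated in Theorem 2. Take any solution in that class, and put $J=(s-\chi)f$ and $W=(s-\chi)h=4\eta^3-\chi\eta-\cG J$. The following is a weak version of the transport of $n$ along characteristics \cite{cdy,cert}.

The kinetic equation gives $\partial_\chi J=-f$, and hence $\partial_\chi W=-h$. After a change on a null set, $J$ and $W$ are absolutely continuous and nonincreasing in $\chi$ for almost every $\eta\in(0,\Lambda)$. They satisfy
\begin{equation}
JW\ge0,\qquad J\,\partial_\chi W=W\,\partial_\chi J .
\end{equation}
Put $e=J+W$. The ratio $J/e$ is locally constant where $e\ne0$. Since $e$ is nonincreasing, $\{e>0\}$ is empty or a left half-line, and $\{e<0\}$ is empty or a right half-line. On these sets $J/e$ equals the value $\theta_L$ or $\theta_R$ of $f/(f+h)\in[0,1]$ in the corresponding initial state; we set this value to zero if $f+h=0$. Where $e=0$, both $J$ and $W$ vanish. Therefore
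\begin{equation}
J=\theta_Le^+-\theta_Re^-,\qquad W=(1-\theta_L)e^+-(1-\theta_R)e^- .
\end{equation}
Both are nondecreasing functions of $e$ that depend only on the initial data.

For two solutions it follows that, for almost every $\chi$,
\begin{equation}
0\le\int_0^\Lambda(J_1-J_2)(W_1-W_2)\,d\eta=-\int_0^\Lambda(J_1-J_2)\,\cG(J_1-J_2)\,d\eta .
\end{equation}
The energy on the right is finite, because $s$ is bounded and $\cG f_i\le\Lambda$ on $[0,\Lambda]$. Positivity of the energy forces $J_1=J_2$. Hence $f_1=f_2$, which completes the proof of Theorem 2.

\end{document}
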